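# Minimax estimation of a heteroscedastic normal mean with adaptation over ordered classes of priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a multivariate normal mean observed with known, unequal variances. Tan (*Bernoulli* **21** (2015) 574–603) constructed a minimax estimator whose Bayes risk is nearly optimal over one scale class of normal priors, and left open the problem of estimating the prior within a class such as $N(0,\gamma I)$. We solve this problem for every ordered class of centered normal priors with independent coordinates. The proposed estimator is exactly minimax. At every mean vector, its risk exceeds that of each Bayes rule in the class by at most 240 times the largest Bayes importance of a coordinate under that prior. There is no condition on the dimension or the variances, and countable unions of ordered classes are allowed. A simpler minimax estimator has constant 16 when the largest importance is taken over the whole class. No estimator can achieve a constant below 10 for all ordered classes.

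## 1. Introduction

Let $X\sim N(\theta,D)$ in $\mathbb R^p$, where $D=\operatorname{diag}(d_1,\dots,d_p)$ is known and positive definite. The risk of an estimator $\delta$ is $R(\delta,\theta)=E_\theta\|\delta-\theta\|^2$. Problems with a general known variance matrix and a positive definite quadratic loss reduce to this form. An estimator is minimax exactly when its risk never exceeds $\operatorname{tr}(D)$.

Under the prior $\pi_\Gamma=N(0,\Gamma)$, with $\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_p)$, the Bayes rule $\delta_\Gamma$ multiplies $X_j$ by $\gamma_j/(d_j+\gamma_j)$. Its Bayes risk is
$$
r(\Gamma)=\operatorname{tr}(D)-\sum_{j=1}^p d_j^*(\Gamma),\qquad d_j^*(\Gamma)=\frac{d_j^2}{d_j+\gamma_j}.
$$
The number $d_j^*$ is the Bayes importance of coordinate $j$ (Berger 1982). Write $d^*_{(1)}\ge d^*_{(2)}\ge\cdots$ for the sorted values, with $d^*_{(j)}=0$ for $j>p$.

With equal variances, the James–Stein estimator is both minimax and nearly Bayes under every prior $N(0,\gamma I)$. With unequal variances these properties are hard to combine, because the direction of the Bayes shrinkage changes with $\gamma$. Tan (2015) obtained both for classes of priors along which the direction is fixed. His concluding section asks for an extension in which the prior is estimated from the data, and names the class $N(0,\gamma I)$ as an example.

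Call a class $\mathcal G$ of diagonal prior variance matrices *ordered* if any two members are comparable entry by entry. Tan's scale classes are ordered, and so is $\{\gamma\Gamma_0:\gamma\ge0\}$ for any diagonal $\Gamma_0\ge0$. For every ordered class we construct an estimator $\delta$ such that
$$
R(\delta,\theta)\le\min\Big[\operatorname{tr}(D),\ \inf_{\Gamma\in\mathcal G}\big\{R(\delta_\Gamma,\theta)+240\,d^*_{(1)}(\Gamma)\big\}\Big]\qquad\text{for all }\theta. \tag{1}
$$
The comparison holds at each $\theta$, so no prior in $\mathcal G$ needs to be correct. As in Tan's theorem, the remainder belongs to the prior being compared with, and it vanishes as that prior becomes flat.

The construction rests on two ideas. The first is an averaging rule for ordered linear estimators that makes the minimizer of the unbiased risk estimate a median of the weights. Its cost does not depend on the number of candidates. The second is to cut the importances into dyadic layers and average separately in each layer. Any excess risk incurred in a high layer is then recovered in the layers below it.

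Section 2 reviews earlier work, Section 3 presents the estimators and their risk bounds, and Section 4 concludes. Proofs are in the Appendix.

## 2. Existing estimators

Let $R(\delta,\pi_\Gamma)$ denote the Bayes risk, and $R(\delta,\mathcal H_\Gamma)$ the maximum risk over $\mathcal H_\Gamma=\{\theta:\theta_j^2\le\gamma_j\text{ for all }j\}$. For $p\ge3$ and a specified $\Gamma_0$, Tan (2015, Theorems 3–4 and Corollary 4) gives a minimax estimator $\delta_{A^\dagger}$ such that
$$
\max\{R(\delta_{A^\dagger},\pi_\Gamma),\,R(\delta_{A^\dagger},\mathcal H_\Gamma)\}\le r(\Gamma)+\sum_{j=1}^4 d^*_{(j)}(\Gamma) \tag{2}
$$
for every $\Gamma\ge0$ of the form $\alpha(D+\Gamma_0)-D$.

The simplified estimator of Berger (1982), displayed in Section 3.4 of Tan (2015), is also unchanged when $D+\Gamma_0$ is rescaled. It therefore attains the Bayes risk part of (2) with two importances in place of four. Neither result covers the homoscedastic priors: distinct matrices $\gamma I$ and $\gamma'I$ lie in a common scale class only if all the $d_j$ are equal.

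The empirical Bayes estimators of Efron and Morris (1973) and Xie, Kou and Brown (2012) estimate $\gamma$, but are not minimax in general. Tan (2016) substitutes estimated prior parameters into a Steinized Bayes rule and obtains asymptotic risk comparisons. Maruyama, Brown and George (2022) study the weaker requirement of ensemble minimaxity. The group-linear estimator of Weinstein, Ma, Brown and Zhang (2018) is exactly minimax and targets a richer oracle, whose shrinkage factor and location depend on the variance. Its general guarantee is asymptotic, with a remainder $o(p)$ under regularity conditions.

A second line of work concerns aggregation. For ordered linear smoothers with $D=\sigma^2I$, Kneip (1994) obtained a remainder of square-root order in the oracle risk, and Chernousova, Golubev and Krymova (2013) a logarithmic one. Bellec and Yang (2020) obtained $C\sigma^2$ for one ordered family and $C\sigma^2(1+\log M)$ for $M$ families, with an unspecified absolute constant $C$. Dalalyan and Salmon (2012) allow unequal variances, with a remainder of $8\max_jd_j$ times a Kullback–Leibler term. These bounds do not give risk at most $\operatorname{tr}(D)$, and their remainders do not vanish for flat priors. Minimax combination of several shrinkage targets, with equal variances, is due to George (1986); see also Bhagwat, Strawderman and George (2026).

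Several of our tools come from this literature. Offsetting the derivatives of data-dependent weights against the variance of the candidates is the method of George (1986), Leung and Barron (2006) and Dalalyan and Salmon (2012). Our rescaling step extends the truncated James–Stein form covered by Baranchik (1970). The layers are related in spirit to the decomposition of a weighted loss by Bhattacharya (1966), and truncating the largest importances follows Tan (2015). Remainders proportional to the comparator's own scale have been studied in online learning by Bubeck et al. (2017) and Foster et al. (2017).

## 3. Proposed approach

### 3.1. A sketch

Put $z_j=X_j^2/d_j^2$. For a vector $c=c(z)\in[0,\infty)^p$, define $\delta_c$ by
$$
(\delta_c)_j=\{1-c_j(z)/d_j\}X_j .
$$
The constant choice $c=d^*(\Gamma)$ gives $\delta_\Gamma$. With $\partial_j=\partial/\partial z_j$, let
$$
U(a,z)=\sum_j(a_j^2z_j-2a_j),\qquad S(c,z)=U\{c(z),z\}-4\sum_jz_j\,\partial_jc_j(z).
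$$
Stein's identity gives
$$
R(\delta_c,\theta)=\operatorname{tr}(D)+E_\theta S(c,z). \tag{3}
$$
In particular, $R(\delta_a,\theta)=\operatorname{tr}(D)+E_\theta U(a,z)$ for a constant vector $a$.

It thus suffices to find $c$ such that $S(c,z)\le0$ and $S(c,z)\le U\{d^*(\Gamma),z\}+Cd^*_{(1)}(\Gamma)$ for all $\Gamma\in\mathcal G$ and almost all $z$. We proceed in three steps.

1. Average a finite ordered family so that $S$ is close to the smallest value of $U$.
2. Rescale the average to obtain minimaxity, with a remainder governed by the largest importance in the class.
3. Apply step 1 layer by layer to obtain minimaxity with the remainder in (1).

Write $|a|=\sum_ja_j$ for $a\ge0$. A set of vectors is *ordered* if its members are comparable coordinatewise. To *thin* a bounded ordered set with mesh $\eta$, keep, for each integer $n\ge0$, the smallest member of its closure with $|a|\ge n\eta$, if one exists. This produces a finite ordered set. Each original member $a$ has a retained $a'\le a$ with $|a'|\ge\eta\lfloor|a|/\eta\rfloor$, and hence
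$$
U(a',z)\le U(a,z)+2\eta\qquad\text{for all }z\ge0. \tag{4}
$$

### 3.2. Constructing estimators: Steps 1–2

Step 3 will use $\tilde q(t)=t^2+2t$ in place of $t^2$. We therefore let $q$ be either function and put $U_q(a,z)=\sum_j\{q(a_j)z_j-2a_j\}$. Inequality (4) holds for both choices.

Let $a^1\le\dots\le a^N$ lie in $[0,h]^p$, and write $u_n=U_q(a^n,z)$. For $\beta>0$ and $1\le n<N$, define
$$
t_n=\min_{l>n}u_l-\min_{l\le n}u_l,\qquad F_n=\frac1{1+\exp(-t_n/\beta)},
$$
and set $F_0=0$, $F_N=1$. The sequence $F_n$ is nondecreasing, so it is the distribution function of a random index $J$. Our averaging rule is the nonrandomized mean
$$
\bar a(z)=\sum_{n=1}^N(F_n-F_{n-1})\,a^n. \tag{5}
$$
For $N=2$ this is exponential weighting. For larger $N$, each side of a cut is represented by its best member, so a crowd of similar candidates gains no extra weight.

Let $n_*$ minimize $u_n$, and let $V_j$ be the variance of $a_j^J$ for fixed $z$. Ties are broken in favor of the smaller index. At a tie, derivatives are computed with the minimizing indices held fixed.

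**Lemma 1.** *Let $L=q'(h)$. For every $z\ge0$ and all coordinates $i,j$:*

*(a) $U_q(\bar a,z)+\sum_jz_jV_j\le u_{n_*}+2\beta\log2$;*

*(b) $\partial_i\bar a_j\le0$ and $-\partial_j\bar a_j\le(L/\beta)V_j$;*

*(c) $|\bar a_j-a_j^{n_*}|\le V_j^{1/2}$.*

Taking $q(t)=t^2$ and $\beta=8h$ in (a) and (b) gives
$$
S(\bar a,z)\le\min_nU(a^n,z)+(16\log2)\,h. \tag{6}
$$

For step 2, start from any ordered set $\mathcal A\subset[0,h]^p$. Thin it with mesh $h/4$ to obtain $a^1,\dots,a^N$, and form $\bar a$ with $q(t)=t^2$ and $\beta=8h$. Put
$$
\kappa_n=2|a^n|-15.5h,\qquad Q_n(z)=\sum_j(a_j^n)^2z_j,\qquad \lambda(z)=\min\Big\{1,\max_{n:\kappa_n>0}\frac{\kappa_n}{Q_n(z)}\Big\},
$$
with $\lambda\equiv0$ if no $\kappa_n$ is positive. Let $\delta^{\mathrm O}=\delta_c$ with $c(z)=\lambda(z)\,\bar a\{\lambda(z)z\}$.

**Theorem 1.** *Let $\mathcal A\subset[0,h]^p$ be ordered. The estimator $\delta^{\mathrm O}$ is minimax and satisfies*
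$$
R(\delta^{\mathrm O},\theta)\le\inf_{a\in\mathcal A}R(\delta_a,\theta)+16h\qquad\text{for all }\theta.
$$
*It strictly dominates $X$ if some $\kappa_n$ is positive.*

If $\mathcal A$ is finite and minimaxity is not required, (6) gives the constant $16\log2<11.1$. For $D=\sigma^2I$, this makes the constant in the expected-risk bound of Bellec and Yang (2020) for one ordered family explicit, by means of a different estimator.

### 3.3. Constructing estimators: Step 3

The remainder $16h$ is too large for a flat prior, whose entire risk reduction may be much smaller than $h$. We now remove this defect.

Let $\mathcal G_1,\mathcal G_2,\dots$ be finitely or countably many ordered classes, with weights $\rho_i>0$ such that $\sum_i\rho_i\le1$. For $m\in\mathbb Z$, define the $m$th layer of a vector $a$ by
$$
f^m(a)_j=\min\{1,(2^{-m}a_j-1)_+\}.
$$
If $a\wedge2^k$ denotes coordinatewise truncation, then $a\wedge2^k=\sum_{m<k}2^mf^m(a)$. Write $\tilde U=U_{\tilde q}$.

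For each pair $\nu=(i,m)$, thin the ordered set $\{f^m(d^*(\Gamma)):\Gamma\in\mathcal G_i\}$ with mesh 1 and delete all members with $|f|<57$. Call the result $\mathcal C_\nu$. When $\mathcal C_\nu$ is nonempty, let $\bar a_\nu(v)$, $v\in[0,\infty)^p$, be its average (5) with $q=\tilde q$ and $\beta=24$, and put
$$
y_\nu(v)=-\frac1{24}\min_{f\in\mathcal C_\nu}\tilde U(f,v)-2\log2 .
$$

Layer $k$ uses every nonempty $\mathcal C_{(i,m)}$ with $m\ge k$, with weight $\rho^k_\nu=2^{k-m-4}\rho_i$. These weights sum to at most $1/8$. Define
$$
\phi^k(v)=\frac{\sum_\nu\rho_\nu^k\,e^{y_\nu(v)}\,\bar a_\nu(v)}{1+\sum_\nu\rho_\nu^k\,e^{y_\nu(v)}},\qquad c(z)=\sum_{k\in\mathbb Z}2^k\phi^k(2^kz), \tag{7}
$$
and let $\delta^{\mathrm L}=\delta_c$. Layers with $2^k\ge\max_jd_j$ are empty, so the series converges geometrically.

The reuse of higher layers in (7) is what yields minimaxity. A shrinkage pattern that barely breaks even in one layer gives a definite gain one layer lower, where it is applied at half the size.

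**Theorem 2.** *The estimator $\delta^{\mathrm L}$ is minimax. Let $C_i=240+48\log(1/\rho_i)$. For all $\theta$, all $i$, all $\Gamma\in\mathcal G_i$ and all integers $k$,*
$$
R(\delta^{\mathrm L},\theta)\le R(\delta_{d^*(\Gamma)\wedge2^k},\theta)+2^{k-1}C_i. \tag{8}
$$
*In particular,*
$$
R(\delta^{\mathrm L},\theta)\le R(\delta_\Gamma,\theta)+C_i\,d^*_{(1)}(\Gamma). \tag{9}
$$

A single class with weight 1 gives (1).

### 3.4. Evaluating estimators

Theorem 2 extends (2) from a scale class to any countable union of ordered classes, with a larger number of importances.

**Corollary 1.** *For every $i$ and every $\Gamma\in\mathcal G_i$,*
$$
\max\{R(\delta^{\mathrm L},\pi_\Gamma),\,R(\delta^{\mathrm L},\mathcal H_\Gamma)\}\le r(\Gamma)+\sum_{j=1}^{\lceil C_i\rceil}d^*_{(j)}(\Gamma).
$$

For example, Tan (2015) uses different estimators for the priors $N(0,\gamma D)$ and for flat priors $N(0,\gamma I)$. Giving each of the two classes weight $1/2$ produces one minimax estimator that covers both, for all $\gamma\ge0$, with constant 274.

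For the class named in Tan's question, we obtain the following.

**Corollary 2.** *Let $d_{\max}=\max_jd_j$. Construct $\delta^{\mathrm O}$ and $\delta^{\mathrm L}$ from the class $\{\gamma I:\gamma\ge0\}$, using $h=d_{\max}$ for the former and weight 1 for the latter. Both are minimax, and for all $\theta$ and $\gamma\ge0$,*
$$
R(\delta^{\mathrm O},\theta)\le R(\delta_{\gamma I},\theta)+16\,d_{\max},\qquad
R(\delta^{\mathrm L},\theta)\le R(\delta_{\gamma I},\theta)+\frac{240\,d_{\max}^2}{d_{\max}+\gamma}.
$$
*Moreover,*
$$
\inf_{\gamma\ge0}\ \frac{\operatorname{tr}(D)-R(\delta^{\mathrm L},\pi_{\gamma I})}{\operatorname{tr}(D)-r(\gamma I)}\ \ge\ 1-\frac{240\,d_{\max}^2}{\sum_jd_j^2}.
$$

Thus, whenever $d_{\max}^2/\sum_jd_j^2\to0$, one minimax estimator attains asymptotically the full Bayes risk reduction, uniformly in $\gamma$.

The last result shows that the order of the remainder cannot be improved, even without minimaxity.

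**Theorem 3.** *Suppose that $C$ has the following property for $D=I$ and every $p$. For every finite ordered class $\mathcal G$ whose members share the value $d^*_{(1)}(\Gamma)=h$, some estimator satisfies*
$$
R(\delta,\theta)\le\min_{\Gamma\in\mathcal G}R(\delta_\Gamma,\theta)+Ch\qquad\text{for all }\theta.
$$
*Then $C\ge10$. If only $R(\delta,\pi_\Gamma)\le r(\Gamma)+Ch$ for all $\Gamma\in\mathcal G$ is required, then $C\ge4$.*

The best pointwise constant in front of $h$ therefore lies between 10 and 11.1, and between 10 and 16 under minimaxity. The second assertion shows that the two-importance bound available on a scale class does not extend to all ordered classes.

## 4. Conclusion

Exact minimaxity is compatible with estimating the prior over any ordered class. The cost is a bounded number of Bayes importances, and the guarantee holds at every mean vector.

The gain over (2) lies in the range of priors and the pointwise comparison, not in the constant. For a single scale class, the bounds of Tan and Berger remain numerically smaller. Their estimators also shrink for every $p\ge3$, whereas $\delta^{\mathrm O}=X$ for $p\le7$ and $\delta^{\mathrm L}=X$ for $p\le56$. We have not optimized the constant 240, and we make no claim about admissibility or numerical performance. It remains open whether a minimax estimator can attain the Bayes risk bound in (2), with four importances, over every ordered class.

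## Appendix

**Preparation.** Stein's (1981) identity states that $E_\theta\{(X_j-\theta_j)g(X)\}=d_jE_\theta\{\partial g/\partial x_j\}$ when $g$ is almost differentiable with integrable derivative. Apply it to $g_j(x)=c_j(z)x_j/d_j$. Since $d_j\,\partial g_j/\partial x_j=c_j+2z_j\partial_jc_j$, we obtain (3) for every bounded, locally Lipschitz $c$ whose derivatives grow at most polynomially.

The rule (5) is bounded and Lipschitz, and so is $\lambda$. This covers $\delta^{\mathrm O}$. In (7), the functions $\bar a_\nu$ and $e^{y_\nu}$ are bounded and Lipschitz, with constants depending only on $p$. The same is then true of $\phi^k$. Hence $c$ is bounded and Lipschitz, and all the series may be differentiated termwise almost everywhere.

**Proof of Lemma 1.** Let $s(n)$ and $r(n)$ minimize $u_l$ over $l\le n$ and over $l>n$, respectively. If $n<n_*$, then $r(n)=n_*$ and $F_n\le1/2$. If $n\ge n_*$, then $s(n)=n_*$ and $F_n\ge1/2$.

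(a) Because $q$ is quadratic with leading coefficient 1, the left side equals $Eu_J$. Let $\xi$ be standard logistic, and realize $J$ by $t_{J-1}<\beta\xi\le t_J$, where $t_0=-\infty$ and $t_N=\infty$.

If $J<n_*$, the inequality $t_{J-1}<t_J$ forces $u_J=\min_{l\le J}u_l$. Then $u_J-u_{n_*}=-t_J\le-\beta\xi$. If $J>n_*$, it forces $u_J=\min_{l\ge J}u_l$. Then $u_J-u_{n_*}=t_{J-1}<\beta\xi$. In all cases $u_J\le u_{n_*}+\beta|\xi|$, and $E|\xi|=2\log2$.

(b) Put $\Delta^n=a^{n+1}-a^n\ge0$. Then $\bar a=a^N-\sum_{n<N}F_n\Delta^n$, so
$$
-\partial_i\bar a_j=\frac1\beta\sum_{n<N}F_n(1-F_n)\{q(a_i^{r(n)})-q(a_i^{s(n)})\}\Delta_j^n\ \ge0 .
$$
For $i=j$, this is at most $(L/\beta)\sum_{n,l}B_{nl}\Delta_j^n\Delta_j^l$, where
$$
B_{nl}=F_n(1-F_n)\,\mathbf 1\{s(n)\le l<r(n)\}.
$$
On the other hand,
$$
V_j=\sum_{n,l}F_{\min(n,l)}(1-F_{\max(n,l)})\Delta_j^n\Delta_j^l.
$$
The diagonal terms agree. It remains to show that $B_{nl}+B_{ln}\le2F_n(1-F_l)$ for $n<l$. There are three cases.

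- Suppose $n<n_*\le l$. Then $B_{nl}=B_{ln}=0$.
- Suppose $n<l<n_*$. If $s(l)\le n$, then $s(l)=s(n)$ and $F_l=F_n$, and equality holds. Otherwise $B_{ln}=0$ and $B_{nl}\le F_n\le2F_n(1-F_l)$.
- Suppose $n_*\le n<l$. If $r(n)>l$, then $r(n)=r(l)$ and $F_n=F_l$, and equality holds. Otherwise $B_{nl}=0$ and $B_{ln}\le1-F_l\le2F_n(1-F_l)$.

(c) Since $F_{n_*-1}\le1/2\le F_{n_*}$, the number $a_j^{n_*}$ is a median of $a_j^J$. Therefore
$$
|\bar a_j-a_j^{n_*}|\le E|a_j^J-a_j^{n_*}|\le E|a_j^J-\bar a_j|\le V_j^{1/2}.\qquad\square
$$

**Proof of Theorem 1.** Put $M(z)=\min_nU(a^n,z)$. By (3) and (4), it suffices to show that, almost everywhere,
$$
S(c,z)\le-0.4\,\lambda(z)h\qquad\text{and}\qquad S(c,z)\le M(z)+15.5h. \tag{A.1}
$$
If no $\kappa_n$ is positive, then $S=0$ and $M\ge-15.5h$, so (A.1) holds.

Otherwise, apart from a null set, the orthant is a union of open sets on each of which $\lambda$ has a single rational formula and the ranking of the values $U\{a^n,\lambda(z)z\}$ is constant. This is because two rational functions either coincide or differ almost everywhere. On each such set, the chain rule applies with the minimizing indices held fixed.

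Where $\lambda=1$, we have $M(z)\le-15.5h$, and (6) gives (A.1).

Where $\lambda=\kappa_n/Q_n(z)<1$, put $v=\lambda z$. The definition of $\lambda$ gives $M(v)=-15.5h\le M(z)$. Also $z_j\partial_j\lambda=-\lambda\omega_j$, where the numbers $\omega_j=(a_j^n)^2z_j/Q_n(z)$ are nonnegative and sum to 1. With $\bar a$ and its derivatives evaluated at $v$,
$$
z_j\partial_jc_j=\lambda v_j\partial_j\bar a_j-\lambda\omega_j\bar a_j-\lambda\omega_j\sum_iv_i\partial_i\bar a_j\ \ge\ \lambda v_j\partial_j\bar a_j-\lambda\omega_jh,
$$
by Lemma 1(b). Since $U\{c(z),z\}=\lambda U\{\bar a(v),v\}$, inequality (6) yields
$$
S(c,z)\le\lambda\{S(\bar a,v)+4h\}\le\lambda h(-15.5+16\log2+4)\le-0.4\lambda h .
$$
The second part of (A.1) follows because $M(z)+15.5h\ge0$. $\square$

**Proof of Theorem 2.** Define $\tilde S(\phi,v)=\tilde U\{\phi(v),v\}-4\sum_jv_j\partial_j\phi_j(v)$, with derivatives taken in $v$. Fix $z$ outside a null set. In layer $k$, evaluate all functions at $v=2^kz$ and write $y_\nu^k=y_\nu(2^kz)$.

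Adjoin a null candidate $\nu=0$, whose only member is the zero vector, with $\rho_0^k=1$ and $y_0^k=0$. Put
$$
Z_k=\sum_\nu\rho_\nu^ke^{y_\nu^k},\qquad w_\nu=\rho_\nu^ke^{y_\nu^k}/Z_k,\qquad \Phi_k=\sum_\nu w_\nu y_\nu^k ,
$$
where these sums include $\nu=0$.

*First, we separate the layers.* For any numbers $b_k\in[0,1]$ that vanish for large $k$,
$$
\Big(\sum_k2^kb_k\Big)^2=\sum_k4^kb_k^2+2\sum_k2^kb_k\sum_{m<k}2^mb_m\le\sum_k4^k\tilde q(b_k).
$$
Equality holds if $b_k>0$ implies $b_m=1$ for all $m<k$. Consequently, for any $a\ge0$ and any integer $K$,
$$
S(c,z)\le\sum_k2^k\tilde S(\phi^k,2^kz),\qquad U(a\wedge2^K,z)=\sum_{k<K}2^k\tilde U\{f^k(a),2^kz\}. \tag{A.2}
$$

*Second, we show that*
$$
\tilde S(\phi^k,2^kz)\le-24\,\Phi_k. \tag{A.3}
$$
Let $B_j$ be the variance of $\bar a_{\nu,j}$ under the weights $w$. Let $\bar V_j=\sum_\nu w_\nu V_{\nu,j}$, where $V_{\nu,j}$ is the variance in Lemma 1 for $\mathcal C_\nu$ and $V_{0,j}=0$. Lemma 1(a) gives
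$$
\tilde U(\phi^k,v)\le-24\Phi_k-\sum_jv_j(B_j+\bar V_j).
$$
Let $f_\nu$ minimize $\tilde U(\cdot,v)$ over $\mathcal C_\nu$, with $f_0=0$. Then $\partial_jy_\nu=-\tilde q(f_{\nu,j})/24$. Lemma 1(b), with $L=4$, gives
$$
-24\,\partial_j\phi_j^k\le4\bar V_j+\operatorname{cov}_w\{\bar a_{\nu,j},\tilde q(f_{\nu,j})\}.
$$
The function $\tilde q$ is 4-Lipschitz on $[0,1]$. By Lemma 1(c) and the Cauchy–Schwarz inequality, the covariance is at most
$$
\operatorname{cov}_w\{\bar a_{\nu,j},\tilde q(\bar a_{\nu,j})\}+4(B_j\bar V_j)^{1/2}\le4B_j+2(B_j+\bar V_j).
$$
Thus $-4\partial_j\phi_j^k\le B_j+\bar V_j$, which proves (A.3).

*Third, we compare a single layer with a given prior.* Since $\sum_\nu\rho^k_\nu\le9/8$, Jensen's inequality gives
$$
\Phi_k=\log Z_k+\sum_\nu w_\nu\log(w_\nu/\rho_\nu^k)\ge\log Z_k-\log(9/8). \tag{A.4}
$$
Let $\Gamma\in\mathcal G_i$ and $f=f^k(d^*(\Gamma))$. If $|f|<57$, then $\tilde U(f,v)\ge-114$, while $Z_k\ge1$ gives $-24\Phi_k<3$.

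If $|f|\ge57$, then $\mathcal C_{(i,k)}$ contains a member whose value of $\tilde U$ is at most $\tilde U(f,v)+2$. This set has weight $\rho_i/16$ in layer $k$. Keeping only its term in $Z_k$, we obtain from (A.4)
$$
-24\Phi_k\le\tilde U(f,v)+2+24\log72+24\log(1/\rho_i).
$$
Since $24\log72<103$, both cases give
$$
-24\Phi_k\le\tilde U\{f^k(d^*(\Gamma)),2^kz\}+117+24\log(1/\rho_i). \tag{A.5}
$$

*Fourth, we bound the total contribution of the high layers.* Define $\psi(y)=(1-y)e^y$ for $y\le0$ and $\psi(y)=1$ for $y>0$. Put
$$
\Psi_k=\sum_{\nu\ne0}\rho_\nu^k\psi(y_\nu^k)\in[0,1/8].
$$
We claim that
$$
\Phi_k+\Psi_k\ge2\Psi_{k+1}. \tag{A.6}
$$
If $Z_k\ge3/2$, then (A.4) gives $\Phi_k\ge\log(4/3)>1/4\ge2\Psi_{k+1}$.

Suppose that $Z_k<3/2$. For $y\le0$, we have $ye^y/Z_k+\psi(y)\ge e^y$. For $y>0$,
$$
ye^y/Z_k+\psi(y)\ge e^y\big(\tfrac23y+e^{-y}\big)\ge\tfrac23\big(1+\log\tfrac32\big)e^y>0.93\,e^y .
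$$
Hence $\Phi_k+\Psi_k\ge0.93(Z_k-1)$.

Every $\nu\ne0$ used in layer $k+1$ is also used in layer $k$, and $\rho_\nu^{k+1}=2\rho_\nu^k$. For $f\in\mathcal C_\nu$,
$$
\tilde U(f,2v)=2\tilde U(f,v)+2|f|\ge2\tilde U(f,v)+114 .
$$
It follows that $y_\nu^{k+1}\le2y_\nu^k+2\log2-19/4$. The elementary bound $\psi(t)\le2e^{(t-1)/2}$, valid for all real $t$, now gives
$$
2\Psi_{k+1}\le16e^{-23/8}(Z_k-1)\le0.91(Z_k-1).
$$
This proves (A.6).

Multiply (A.6) by $2^k$ and sum over $k\ge K$. The sum telescopes, and all sufficiently high layers are empty. Therefore
$$
-24\sum_{k\ge K}2^k\Phi_k\le24\cdot2^K\Psi_K\le3\cdot2^K. \tag{A.7}
$$

*Finally, we add the layers.* Use (A.2) and (A.3), then (A.5) for $k<K$ and (A.7) for $k\ge K$. The result is
$$
S(c,z)\le U\{d^*(\Gamma)\wedge2^K,z\}+\{120+24\log(1/\rho_i)\}\,2^K .
$$
Taking expectations proves (8). Letting $K\to-\infty$ gives $S(c,z)\le0$, so $\delta^{\mathrm L}$ is minimax. Choosing $d^*_{(1)}\le2^K<2d^*_{(1)}$ proves (9). $\square$

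**Proofs of Corollaries 1 and 2.** For constant $a$, the risk of $\delta_a$ is affine and nondecreasing in each $\theta_j^2$. Hence
$$
R(\delta_a,\pi_\Gamma)=R(\delta_a,\mathcal H_\Gamma)=r(\Gamma)+\sum_j(a_j-d_j^*)^2/d_j^* .
$$
Let $n=\lceil C_i\rceil$. If $n>p$, Corollary 1 follows from minimaxity. Otherwise choose $d^*_{(n)}\le2^k<2d^*_{(n)}$ in (8). The excess over $r(\Gamma)$ is then at most
$$
\sum_j(d_j^*-2^k)_++2^{k-1}n\le\sum_{j<n}(d^*_{(j)}-d^*_{(n)})+nd^*_{(n)}=\sum_{j\le n}d^*_{(j)} .
$$

The pointwise bounds in Corollary 2 are instances of Theorems 1 and 2. For the last assertion, integrate (9) under $\pi_{\gamma I}$ and use $d_j^*(\gamma I)/d^*_{(1)}(\gamma I)\ge d_j^2/d_{\max}^2$. $\square$

**Proof of Theorem 3.** Fix $h\in(0,1)$, $s>0$ and an integer $N$. Divide $p=Nm$ coordinates into $N$ blocks of size $m$, and put $\epsilon=(2s/m)^{1/2}$, with $m$ large enough that $\epsilon<1$. For $1\le n\le N$, let $a^n$ equal $h$ on the first $n$ blocks and $(1-\epsilon)h$ on the others. These are the importances of an ordered class of priors, with variances $1/a_j^n-1$.

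Draw $\tau$ uniformly from $\{1,\dots,N\}$, and draw $\theta$ from the prior indexed by $\tau$. Since $\delta_{a^\tau}(X)=E(\theta\mid X,\tau)$, every estimator satisfies
$$
E\{R(\delta,\theta)-R(\delta_{a^\tau},\theta)\}\ge I_1:=\sum_jE\{X_j^2\operatorname{var}(a_j^\tau\mid X)\}.
$$
The Bayes risk hypothesis therefore implies $Ch\ge I_1$. The pointwise hypothesis implies $Ch\ge I_1+I_2$, where
$$
I_2=E\max_n\{R(\delta_{a^\tau},\theta)-R(\delta_{a^n},\theta)\}.
$$

*The term $I_1$.* Let $T_i$ be the sum of $X_j^2$ over block $i$. As $m\to\infty$, we have $hT_i/m\to1$ in $L^1$. The posterior of $\tau$ is a continuous function of the block log-likelihood ratios
$$
-\tfrac m2\log(1-\epsilon)-\tfrac12\epsilon hT_i.
$$
Given $\tau$, these are independent. They converge in law to $N(s/2,s)$ for $i\le\tau$ and to $N(-s/2,s)$ for $i>\tau$.

The limits are the log-likelihood ratios in the model $Y_i=\sqrt s\,\mathbf 1\{i\le\tau\}+\zeta_i$, with independent standard normal $\zeta_i$. Consequently,
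$$
I_1/h\to2sM_N(s),\qquad M_N(s)=\sum_iE\operatorname{var}(\mathbf 1\{i\le\tau\}\mid Y).
$$

We use the identity of Guo, Shamai and Verdú (2005): if $W$ has finite second moment and $\zeta$ is an independent standard normal vector, the mutual information between $W$ and $Y=\sqrt sW+\zeta$ has derivative $\frac12E\|W-E(W\mid Y)\|^2$ in $s$. Thus the information $\mathcal I(s)$ between $\tau$ and $Y$ satisfies $\mathcal I'(s)=M_N(s)/2$.

Fix $s_0,T>0$. Since $M_N\le N/4$, we have $\mathcal I(T/N)\le T/8$. At $s=s_0$, the maximum likelihood estimator satisfies $P(\hat\tau-\tau=l)\le e^{-s_0|l|/8}$. The entropy of $\hat\tau-\tau$ is therefore bounded uniformly in $N$, and $\mathcal I(s_0)\ge\log N-O(1)$. Hence
$$
\int_{T/N}^{s_0}sM_N(s)\,\frac{ds}s\ge2\log N-O(1).
$$
It follows that there are $s_N\in[T/N,s_0]$ with $s_NM_N(s_N)\ge2-o(1)$ as $N\to\infty$. This proves $C\ge4$ under the Bayes risk hypothesis.

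*The term $I_2$.* Recall that $R(\delta_a,\theta)=p+\sum_j\{a_j^2(1+\theta_j^2)-2a_j\}$. Given $\tau$,
$$
a_j^\tau(1+\theta_j^2)=1+(1-a_j^\tau)(\chi_j^2-1),
$$
where the $\chi_j^2$ are independent chi-squared variables with one degree of freedom. The differences in $I_2$ thus form a two-sided random walk started at $n=\tau$. As $m\to\infty$, its steps converge in law to $4h\{(1-h)\sqrt s\,\zeta-s/2\}$, with $\zeta$ standard normal.

Let $m\to\infty$ and then $h\to0$. Fatou's lemma gives
$$
C\ge2sM_N(s)+4G(s,N),\qquad G(s,N)=E\max_{1\le n\le N}\big[B\{s(n-\tau)\}-s|n-\tau|/2\big],
$$
where $B$ is a two-sided standard Brownian motion independent of $\tau$.

On each half-line, the supremum of $B(t)-|t|/2$ is standard exponential, and the two suprema are independent. Their maximum has mean $3/2$. By path continuity and Fatou's lemma, $\liminf G(s,N)\ge3/2$ whenever $s\to0$ and $Ns\to\infty$.

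Given $\eta>0$, we may therefore choose $s_0$ and $T$ so that $G(s,N)\ge3/2-\eta$ for all $s\in[T/N,s_0]$. Taking $s=s_N$ and $N\to\infty$ yields $C\ge10-4\eta$. Since $\eta$ is arbitrary, $C\ge10$. $\square$
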